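\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\gc}{\mathfrak c}
\newcommand{\wg}{\widehat{\mathfrak g}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{Periplectic Lie superalgebras and the Feigin--Frenkel theorem}
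\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Feigin--Frenkel theorem does not extend to all classical simple Lie superalgebras. It fails for every member of the periplectic series $\mathfrak{spe}_n$, $n\ge3$. We find generators and the character of the classical algebra of invariants, and we determine exactly which generators lift to Segal--Sugawara vectors. The criterion is a system of equations in Dunkl operators. For odd $n$, it has only $(n+1)/2$ linearly independent solutions. Every solution is lifted by an explicit formula. For $\mathfrak{pe}_n$, the centre of the affine vertex superalgebra is trivial at all levels.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra and set $\wg^-=t^{-1}\g[t^{-1}]$. The $\g[t]$-invariants of the vacuum module at the critical level are called \emph{Segal--Sugawara vectors}. They form a subalgebra $\z(\wg)\subset\U(\wg^-)$. The theorem of Feigin and Frenkel \cite{FF} gives
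\begin{equation}\label{FF}
\gr\z(\wg)=\cS(\wg^-)^{\g[t]}.
\end{equation}
By \cite{RT}, the right hand side is generated by the elements $F[-1]$ with $F\in\cS(\g)^\g$ and their derivatives. Thus \eqref{FF} says that every symmetric invariant lifts to a Segal--Sugawara vector.

It is an open problem to extend this theorem to Lie superalgebras. For $\mathfrak{gl}_{m|n}$, Segal--Sugawara vectors were constructed in \cite{MR} and conjectured to generate the centre. The centre is described for $\mathfrak{gl}_{1|1}$ in \cite{MM} and for $\mathfrak{gl}_{n|1}$ in \cite{AFN}. For the constructions and conjectures in the orthosymplectic case, see \cite{MNR,Pf}.

In this paper, $\g=\mathfrak{spe}_n$ is the simple periplectic Lie superalgebra, $n\ge 3$. It has no non-zero invariant bilinear form \cite{K}, so there is no level to choose. The Casimir elements are known from the work of Scheunert, Gorelik, and Serganova \cite{Sch,G,S}. Apart from the constants, $\cS(\g)^\g$ consists of elements $F_f$ indexed by the translation invariant symmetric polynomials $f(u_1,\dots,u_n)$, with $\deg F_f=\deg f+\binom{n+1}2$. To our knowledge, the affine case has not been treated before.

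The classical side behaves as it does for Lie algebras. By Theorem~\ref{classical}, the elements $F_f[-1]$ and their derivatives generate $\cS(\wg^-)^{\g[t]}$, and the character of this algebra is
\[
\sum_{k\ge0}q^{nk(n+k)/2}\prod_{i=1}^n\prod_{j=1}^k\frac1{1-q^{i+j-1}}.
\]
However, very few generators survive quantisation. Let $s_{lj}$ be the transposition of $u_l$ and $u_j$, and consider the Dunkl operators
\[
D_l=\frac{\partial}{\partial u_l}+2\sum_{j\ne l}\frac{1-s_{lj}}{u_l-u_j}.
\]

\begin{main}
Let $f\neq0$ be homogeneous. Then $F_f[-1]$ is the symbol of a Segal--Sugawara vector if and only if
\begin{equation}\label{crit}
D_1^2f=D_2^2f=\dots=D_n^2f.
\end{equation}
The solutions have a basis $\{f_j\}$ with $\deg f_j=2j$. Here $j\ge0$ is arbitrary if $n$ is even, and $0\le j\le(n-1)/2$ if $n$ is odd. In particular, \eqref{FF} fails for all $n\ge3$.
\end{main}

The lifts are given by \eqref{formula}. As a consequence, we find the image of $\z(\wg)$ in the centre of $\U(\g)$. For odd $n$ this image is finite-dimensional. The algebra $\z(\wg)=\bigoplus_{k\ge0}\z_k$ is graded by \emph{charge}, and all generators of the classical algebra have charge one. We determine $\z_0$ and $\z_1$. We do not determine $\z_k$ for $k\ge2$, see Section~\ref{s-app}.

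The computations are made in the coordinates given by the symmetrisation map $\varpi$. For reductive Lie algebras, Yakimova \cite{Y} showed that a map $\mathsf m$, built from the cube of the adjoint representation, measures the failure of $\varpi(F[-1])$ to be central. She also constructed corrections when all iterates of $\mathsf m$ on $F$ are symmetric invariants. The same map appears in \eqref{om1} below. The proofs in \cite{Y} rely on a quadratic Casimir element, which does not exist here, so we work directly with the action of $\g[t]$.

\section{Preliminaries and notation}

We compute with points over Grassmann algebras, so that matrices are multiplied and commuted in the ordinary way. An odd invariant is multiplied by an odd constant whenever this saves signs.

\subsection{The periplectic superalgebra}
The points of $\g$ and of $\g^*$ are the matrices
\[
X=\begin{pmatrix}A&B\\C&-A^\top\end{pmatrix},\qquad
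\chi=\begin{pmatrix}J&y\\b&J^\top\end{pmatrix}.
\]
Here $\tr A=0$, the block $J$ is taken modulo scalars, $B$ and $b$ are symmetric, $C$ and $y$ are skew-symmetric, and $B,C,b,y$ have odd entries. Dropping the conditions on $A$ and $J$ gives $\mathfrak{pe}_n$ and its dual. The pairing is
\[
\chi(X)=\tfrac12\str(X\chi)=\tr(AJ)+\tfrac12\tr(Bb)-\tfrac12\tr(Cy),
\]
and the coadjoint action is given by commutators. We have $\g=\g_{-1}\oplus\mathfrak{sl}_n\oplus\g_1$, where $\g_1$ and $\g_{-1}$ correspond to $B$ and $C$. The element $e^C$ acts on $\g^*$ by
\begin{equation}\label{eC}
(J,y,b)\mapsto(J-yC,\ y,\ b+CJ-J^\top C-CyC).
\end{equation}

Let $\h\subset\mathfrak{sl}_n$ be the diagonal subalgebra and $h_1,\dots,h_n$ the entries of $h\in\h$. \emph{Weights} refer to the diagonal torus of ${\rm GL}_n$. The coordinates $b_{ij}$ and $y_{ij}$, viewed as elements of $\g$, have weights $\varepsilon_i+\varepsilon_j$ and $-\varepsilon_i-\varepsilon_j$. An element has \emph{charge} $k$ if its weight is $2k(\varepsilon_1+\dots+\varepsilon_n)$.

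Since $n\ge3$, the subalgebra $\h$ is its own centraliser. Hence an invariant polynomial on $\g$ is determined by its restriction to $\h$. Summing over the roots, one finds $\str\ad(X)^2=0$ and $\str\ad(X)^3=-4\str X^3$. Therefore
\begin{equation}\label{traces}
\str(\ad X\ad x)=0,\qquad \str(\ad(X)^2\ad x)=-4\str(X^2x).
\end{equation}

\subsection{The vacuum module}
Put $x[r]=xt^r$, $\tau=-\partial_t$, and
\[
V=\U(\g[t,t^{-1}])\otimes_{\U(\g[t])}\CC\cong\U(\wg^-),\qquad \z(\wg)=V^{\g[t]}.
\]
We assign the \emph{$t$-degree} $r$ to $x[-r]$. Characters are taken with respect to this grading. The algebra $\gr V=\cS(\wg^-)$ consists of the polynomial functions on arcs $\chi(t)=\sum_{r\ge0}\chi_rt^r$, where $x[-r-1]$ is the function $\chi_r(x)$. The Lie superalgebra $\g[t]$ acts on arcs pointwise. If $F\in\cS(\g)^\g$, then all coefficients of
\[
F(\chi(w))=\sum_{r\ge0}\frac{w^r}{r!}\tau^rF[-1]
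\]
are $\g[t]$-invariants.

\subsection{Distributions}
Each $F\in\cS(\g)$ is a distribution on $\g$ supported at zero, with $\langle F,e^{\chi(X)}\rangle=F(\chi)$. It can be paired with any vector-valued formal series in $X$. For instance,
\[
\varpi(F[-1])=\langle F,e^{X[-1]}\rangle,
\]
with the exponential taken in $\U(\wg^-)$. For a polynomial $p$ on $\g$, define $pF$ by $\langle pF,\varphi\rangle=\langle F,p\varphi\rangle$. Thus the entries of $X$ act on $F(\chi)$ as partial derivatives. We write $\partial_Z$ for the derivative in the direction $Z$.

\begin{lm}\label{div}
For $F\in\cS(\g)^\g$, $x\in\g$, and $j\ge1$, we have
\[
\langle F,\partial_{\ad(X)^{j+1}x}\,\varphi\rangle=\langle F,\str(\ad(X)^j\ad x)\,\varphi\rangle .
\]
\end{lm}
\begin{proof}
Put $c(X)=\ad(X)^jx$. The invariance of $F$ means that $\langle F,\partial_{[z,X]}\psi\rangle=0$ for every constant $z$. Let $z$ run through a basis, let $\psi$ be $\varphi$ times the corresponding coordinate of $c$, and take the sum. This gives
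\[
\langle F,\partial_{[X,c]}\varphi\rangle=\langle F,\str(z\mapsto\partial_{[z,X]}c)\,\varphi\rangle.
\]
Now $\partial_{[z,X]}c=[z,c]-\ad(X)^j[z,x]$, and $\str\ad c=0$ because $\g$ is perfect.
\end{proof}

\subsection{A slice}\label{s-slice}
Let $\gc\subset\g$ be the subalgebra where $A,B$ are diagonal and $C=0$. Let $\mathfrak m$ be its complement, where $A$ and $B$ have zero diagonals. Then $[\gc,\mathfrak m]\subset\mathfrak m$. The subspace $\gc^*\subset\g^*$ is given by
\[
J=\diag(u_1,\dots,u_n),\qquad b=\diag(\xi_1,\dots,\xi_n),\qquad y=0.
\]
Set $\Delta=\prod_{i<j}(u_i-u_j)$ and $\Xi=\xi_1\cdots\xi_n$. A vertical bar denotes restriction to $\gc^*$ or to arcs in $\gc^*$. It commutes with the action of $\gc[t]$.

The map $\mathfrak m\times\gc^*\to\g^*$, $(M,s)\mapsto e^Mse^{-M}$, is a local isomorphism near the points with $M=0$ and $\Delta\ne0$. Indeed, at $\xi=0$ its differential multiplies the entries of $M$ by differences $u_i-u_j$ with $i\neq j$. The same holds for jets of any order. Hence restriction is injective on $\cS(\wg^-)^{\g[t]}$ and on equivariant maps defined on $\g^*$.

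\subsection{Symmetric invariants}
We recall the construction of $F_f$, cf.\ \cite{G,S}. Extend $f$ to an invariant polynomial in $J$, and put $\Phi=f(J)\prod_{i\le j}b_{ij}$. This element is killed by $\mathfrak{sl}_n\oplus\g_1$. Let $Y$ span $\bigwedge^{\rm top}\g_{-1}\subset\U(\g)$ and set $F_f=Y\Phi$.

Clearly $F_f$ is killed by $\g_{-1}\oplus\mathfrak{sl}_n$. The space $\g_1F_f$ is a quotient of $\cS^2\CC^n$. It lies in $(\bigwedge^{{\rm top}-1}\g_{-1})\Phi$, which is a quotient of $\bigwedge^2\CC^n$, and so it is zero. Thus $F_f$ is an invariant of charge one.

By \eqref{eC}, on the subspace $y=0$ it is a Berezin integral:
\begin{equation}\label{Ff}
F_f=f(J)\int dC\,\prod_{i\le j}(b+CJ-J^\top C)_{ij}.
\end{equation}
We normalise $Y$ and $dC$ so that $F_f|=f\Delta\Xi$.

\section{The classical invariants}

Fix $k\ge0$. Set $\Lambda=\CC[w_1,\dots,w_k]^{{\tt S}_k}$ and $W(t)=\prod_a(t-w_a)$. Let $E$ be the graded dual of $\Lambda$, regarded as a $\Lambda$-module, and let $\epsilon\colon E\to\CC$ be the evaluation at $1$. Multiplication by a non-zero homogeneous element of $\Lambda$ is surjective on $E$.

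Each element of $E$ is killed by a power of the augmentation ideal, so all computations below take place over local Artinian quotients of $\Lambda$. Over such a ring, a series in $t$ has a remainder modulo $W$, with $k$ coefficients.

Let $p_2,\dots,p_n$ be basic invariants of $J$, with $\deg p_d=d$. Let $\cR$ be the polynomial ring over $\Lambda$ in the coefficients of the remainders $p_d(J(t))\bmod W$.

For an arc with $y=0$, take a general skew-symmetric matrix $C(t)$ whose entries are odd polynomials of degree less than $k$. Multiply together all coefficients of the remainders
\[
(b+CJ-J^\top C)_{ij}\bmod W,\qquad i\le j,
\]
and integrate over $C(t)$. Call the result $\Psi$. Let $\Xi^{(i)}$ be the product of the coefficients of $\xi_i(t)\bmod W$. With $\mathsf V=\prod_{a<a'}(w_{a'}-w_a)$, we have
\begin{equation}\label{vdm}
\xi_i(w_1)\cdots\xi_i(w_k)=\mathsf V\,\Xi^{(i)}.
\end{equation}

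\begin{lm}\label{Psi}
{\sf(i)} $\Psi$ is invariant under ${\rm SL}_n[[t]]$ and $\g_{-1}[t]$.

{\sf(ii)} $\Psi|=\pm\prod_a\Delta(u(w_a))\prod_i\Xi^{(i)}$.

{\sf(iii)} The derivation $b\mapsto t^mb$ multiplies $\Psi$ by $n\sum_aw_a^m$.

{\sf(iv)} If $J(0)$ has a cyclic vector, then $\Psi$ at $w=0$ is a non-zero polynomial in the coefficients of $b$.
\end{lm}
\begin{proof}
Parts {\sf(i)} and {\sf(iii)} follow from a change of variables in the integral. In {\sf(iii)}, one rescales $C$ together with $b$ and uses $\binom{n+1}2-\binom n2=n$. In {\sf(ii)}, each $C_{ij}$ is simply multiplied by $u_j-u_i$.

If $J$ has a cyclic vector, then all solutions of $CJ=J^\top C$ are symmetric \cite{TZ}. Hence, in {\sf(iv)}, the map $C\mapsto CJ-J^\top C$ is injective on skew-symmetric matrices modulo $t^k$. Then $\Psi$ spans the top exterior power of the annihilator of its image.
\end{proof}

\begin{thm}\label{classical}
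The algebra $\cS(\wg^-)^{\g[t]}$ is generated by the elements $\tau^rF_f[-1]$. Its component of charge $k$ is isomorphic to $E\otimes_\Lambda\cR$ and has the character
\[
q^{nk(n+k)/2}\prod_{i=1}^n\prod_{j=1}^k(1-q^{i+j-1})^{-1}.
\]
\end{thm}
\begin{proof}
Let $I$ be an invariant. By $\h$-invariance, each monomial of $I|$ has the same degree in all the arcs $\xi_i(t)$. So we may assume that $I$ has charge $k\ge0$.

\emph{Step 1.} By \eqref{vdm}, a polynomial of degree $k$ in the coefficients of $\xi_i$ can be written uniquely as $\epsilon(e\,\Xi^{(i)})$ with $e\in E$. Thus $I|$ corresponds to a polynomial function of $u(t)$ with values in $E^{\otimes n}$. On such functions, $h[m]$ acts as $\sum_i2h_i\pi_m^{(i)}$, where $\pi_m^{(i)}$ is the $m$-th power sum acting on the $i$-th factor. The values are therefore killed by the kernel of the multiplication $\Lambda^{\otimes n}\to\Lambda$. Hence
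\[
I|=\epsilon\Big(\rho\prod_i\Xi^{(i)}\Big)
\]
for a unique $E$-valued polynomial $\rho$ in the coefficients of $u(t)$.

\emph{Step 2.} Up to a scalar, $\xi_i[m]\in\gc[t]$ acts as the derivation that moves $u_i(t)$ by $t^m\xi_i(t)$. By \eqref{vdm}, the monomial $\xi_i[-1]\cdots\xi_i[-k-1]$ occurs in $\xi_i(t)\Xi^{(i)}$ with the coefficient $\pm W(t)$. Taking this coefficient in $\xi_i[m]I|=0$, we obtain
\[
\epsilon\Big((\partial\rho)\prod_{j\ne i}\Xi^{(j)}\Big)=0,
\]
where $\partial$ moves $u_i(t)$ by $t^mW(t)$. Since there is at least one index $j\ne i$, it follows that $\partial\rho=0$. Thus $\rho$ depends only on $u(t)\bmod W$.

\emph{Step 3.} Where $\Delta(u(0))\ne0$, Lemma~\ref{Psi}{\sf(ii)} allows us to write $I|=\epsilon(r\Psi|)$ for a unique $E$-valued function $r$ of $u\bmod W$. Both $I$ and $\Psi$ are fixed by the monomial matrices in ${\rm SL}_n$, so $r$ is ${\tt S}_n$-invariant. By Hensel's lemma, $u\bmod W$ is determined by the remainders $p_d\bmod W$ and an ordering of the roots. Hence $r$ lies in $E\otimes_\Lambda\cR$ localised at the discriminant.

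By Lemma~\ref{Psi}{\sf(i)}, the equality $I=\epsilon(r\Psi)$ holds on all arcs with $y=0$ and regular semisimple $J(0)$. The power sums generate $\Lambda$. So part {\sf(iii)} shows that $\epsilon(\lambda r\Psi)$ is a polynomial for every $\lambda\in\Lambda$, that is, $r\Psi$ is a polynomial. By part {\sf(iv)}, $r$ is regular wherever $J(0)$ has a cyclic vector. Companion matrices realise all values of the remainders $p_d\bmod W$. Therefore $r\in E\otimes_\Lambda\cR$. The map $I\mapsto r$ is injective by Section~\ref{s-slice}.

\emph{Step 4.} For invariant polynomials $f^{1},\dots,f^{k}$, we have
\[
\prod_aF_{f^a}(\chi(w_a))\Big|=\pm\,\Psi|\cdot\mathsf V^n\prod_af^a(u(w_a)).
\]
Expand the elements $\mathsf V^n\prod_af^a(u(w_a))\in\CC[w]\otimes_\Lambda\cR$ in a $\Lambda$-basis of $\CC[w]$. Let $\cR'\subset\cR$ be the $\Lambda$-span of all their coordinates. The Taylor coefficients of the products on the left span the image of $E\otimes_\Lambda\cR'$ in $E\otimes_\Lambda\cR$.

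By Lagrange interpolation, each element of $\cR/\cR'$ is killed by a power of $\mathsf V^2$. As $\mathsf V^2E=E$, we get $E\otimes_\Lambda(\cR/\cR')=0$. This proves that $I\mapsto r$ is surjective and that the elements $\tau^rF_f[-1]$ generate.

Finally, give each $w_a$ the $t$-degree $-1$. Then $\Psi$ has $t$-degree $k\binom n2+n\binom{k+1}2$, and $E$ has the character $\prod_{j\le k}(1-q^j)^{-1}$. The coefficients of $p_d\bmod W$ have $t$-degrees $d,\dots,d+k-1$. The formula follows.
\end{proof}

\begin{cl}
For $\mathfrak{pe}_n$, the vacuum module at any level has no invariants other than the multiples of the vacuum vector.
\end{cl}
\begin{proof}
Section~\ref{s-slice} applies to $\mathfrak{pe}_n$ as well. The symbol of an invariant has weight zero, so its restriction does not involve the $\xi_i$. By Step~2 with $k=0$, it is a constant.
\end{proof}

\section{Squares and Dunkl operators}

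The square of a point of $\g$ is
\[
X^2=\begin{pmatrix}P&Q\\ \tilde Q&P^\top\end{pmatrix},\qquad
P=A^2+BC,\quad Q=AB-BA^\top,\quad \tilde Q=CA-A^\top C.
\]
Note that $Q$ is skew-symmetric. For $F=F_f$, the matrix $X^2F$ is an equivariant function of $\chi$.

Each weight of a function on $\gc^*$ is a sum of distinct $2\varepsilon_i$. Comparing weights, we see that only the diagonal entries of $X^2F$ can have non-zero restrictions, and that
\[
(P_{ll}F)|=\theta_l\,\Xi
\]
for some polynomials $\theta_l(u)$. In the local coordinates $(M,s)$ of Section~\ref{s-slice}, with $s=(u,\xi)$, this gives
\begin{equation}\label{local}
X^2F=\Xi\cdot e^M\diag(\theta_1,\dots,\theta_n,\theta_1,\dots,\theta_n)e^{-M}.
\end{equation}

\begin{lm}\label{radial}
We have $\theta_l=\Delta\,D_l^2f$.
\end{lm}
\begin{proof}
Write $\partial_l=\partial/\partial u_l$. We compute the terms of
\[
P_{ll}=A_{ll}^2+\sum_{j\ne l}(A_{lj}A_{jl}+B_{lj}C_{jl})
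\]
separately. The first contributes $\partial_l^2(f\Delta)$ to $\theta_l$. Fix $j\ne l$ and put $g_j=f\Delta/(u_l-u_j)$. This polynomial is symmetric in $u_l$ and $u_j$.

Add the entries $J_{lj}=p$ and $J_{jl}=p'$ to a point of $\gc^*$. By \eqref{Ff}, the value of $F$ becomes $(u_l-u_j)g_j\Xi$, where $g_j$ is now evaluated at the eigenvalues of $J$. To first order in $pp'$, the two eigenvalues that change are $u_l+pp'/(u_l-u_j)$ and $u_j-pp'/(u_l-u_j)$. Hence $A_{lj}A_{jl}$ contributes $(\partial_l-\partial_j)g_j$.

Next add instead $b_{lj}=b_{jl}=\beta$ and $y_{lj}=-y_{jl}=\gamma$. This adds $B_{lj}\beta+C_{lj}\gamma$ to $\chi(X)$, so the coefficient of $\beta\gamma$ in $F$ is $(B_{lj}C_{jl}F)|$. Apply \eqref{eC} with $C_{lj}=-C_{jl}=\beta/(u_l-u_j)$. It removes $\beta$ from $b$ and adds $\gamma\beta/(u_l-u_j)$ to both $u_l$ and $u_j$. For diagonal $J$ and $b$, the function $F$ has no term linear in $y_{lj}$ alone, by weights. Hence $B_{lj}C_{jl}$ contributes $-(\partial_l+\partial_j)g_j$.

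We have shown that $\theta_l=\partial_l^2(f\Delta)-2\sum_{j\ne l}\partial_jg_j$. This expression vanishes for $f=1$. Indeed, the distributions killed by the entries of $X^2$ form a $\g$-submodule, and it contains $\prod_{i\le j}b_{ij}$. Therefore only the terms with derivatives of $f$ remain:
\[
\theta_l=\Delta\Big(\partial_l^2f+2\sum_{j\ne l}\frac{\partial_lf-\partial_jf}{u_l-u_j}\Big)=\Delta\,D_l^2f.\qedhere
\]
\end{proof}

Set $a=\frac1n\tr P$. Let $\cJ$ be the ideal generated by the entries of $X^2-a\,{\rm Id}$. It expresses the condition that $X^2$ is a scalar. Hence $\cJ$ is $\g$-stable and $a$ is invariant modulo $\cJ$. From \eqref{local} and Lemma~\ref{radial}, we obtain the following.

\begin{cl}\label{support}
The distribution $F_f$ vanishes on $\cJ$ if and only if $f$ satisfies \eqref{crit}. In that case, $aF_f=F_{D_1^2f}$.\qed
\end{cl}

\begin{lm}\label{count}
The translation invariant symmetric solutions of \eqref{crit} have a basis $\{f_j\}$ such that $f_0=1$, $\deg f_j=2j$, and $D_1^2f_j=f_{j-1}$ for $j\ge1$. The range of $j$ is as in the Main Theorem.
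\end{lm}
\begin{proof}
The operators $D_l$ commute. For a non-negative parameter, here equal to $2$, the pairing $(p,f)\mapsto(p(D)f)(0)$ between $\CC[v_1,\dots,v_n]$ and $\CC[u_1,\dots,u_n]$ is non-degenerate and ${\tt S}_n$-invariant \cite{D1,D2}. Translation invariance means that $\sum_lD_lf=0$. So the space of solutions is the graded dual of
\[
\mathcal A=\big(\CC[v]/(v_1+\dots+v_n,\ v_i^2-v_j^2)\big)^{{\tt S}_n}.
\]

First impose only the relations $v_i^2=\alpha$ for all $i$. The symmetric elements of this quotient form a free $\CC[\alpha]$-module on the elementary symmetric polynomials $e_0,\dots,e_n$. Furthermore,
\[
e_1e_m=(m+1)e_{m+1}+(n-m+1)\alpha\,e_{m-1},\qquad 0\le m\le n,
\]
where $e_{-1}=e_{n+1}=0$. Now put $e_1=0$. The relations with $m<n$ kill each $e_{2j+1}$ and make $e_{2j}$ a non-zero multiple of $\alpha^j$. The last relation is $\alpha e_{n-1}=0$.

Thus $\mathcal A=\CC[\alpha]$ for even $n$, and $\mathcal A=\CC[\alpha]/(\alpha^{(n+1)/2})$ for odd $n$. Take the basis dual to the powers of $\alpha$.
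\end{proof}

\section{Explicit Segal--Sugawara vectors}

Set $H_j=F_{f_j}$. Let $\iota_\alpha\colon\cS(\g)\to\cS(\wg^-)[[\alpha]]$ be the algebra homomorphism such that
\[
\iota_\alpha(x)=\sum_{r\ge0}\frac{\alpha^r}{2r+1}\,x[-2r-1],\qquad x\in\g.
\]
The coefficient of $\alpha^r$ in a series is denoted by $[\alpha^r]$.

\begin{thm}\label{lift}
The element
\begin{equation}\label{formula}
S_j=\sum_{r=0}^j\,[\alpha^r]\,\varpi\big(\iota_\alpha(H_{j-r})\big)
\end{equation}
is a Segal--Sugawara vector with the symbol $H_j[-1]$.
\end{thm}
\begin{proof}
It is clear from \eqref{formula} that $S_j$ is $\g$-invariant and has the stated symbol. Since $\g$ is perfect, $\g[t]$ is generated by $\g$ and $\g t$. It remains to show that $x[1]S_j=0$.

Put
\[
g(X)=\exp\sum_{r\ge0}\frac{a^r}{2r+1}X[-2r-1].
\]
By Corollary~\ref{support}, $a^rH_j=H_{j-r}$ for $r\le j$ and $a^{j+1}H_j=0$. Hence $S_j=\langle H_j,g(X)\cdot1\rangle$, and we may compute modulo $\cJ$.

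Modulo $\cJ$ we have $X^2=a$, and in the defining representation
\[
g^{\pm1}=\frac{1\pm Xt^{-1}}{\sqrt{1-at^{-2}}}.
\]
In $V$, we have $x[1]g\cdot1=g\,(g^{-1}xt\,g)_-\cdot1$, where the subscript denotes the projection to $\wg^-$. Multiplying out, we find
\begin{align*}
(g^{-1}xt\,g)_-&=\frac{(ax-XxX)t^{-1}+a[x,X]t^{-2}}{1-at^{-2}},\\
g^{-1}\partial_{[z,X]}g=g^{-1}zg-z&=\frac{[z,X]t^{-1}+(az-XzX)t^{-2}}{1-at^{-2}}.
\end{align*}
Take $z=\frac12[x,X]$. Then $[z,X]=ax-XxX$. Also $z$ anticommutes with $X$, so $az-XzX=a[x,X]$. The two expressions therefore coincide. As $[z,X]=\frac12\ad(X)^2x$, we get
\[
x[1]S_j=\tfrac12\langle H_j,\partial_{\ad(X)^2x}\,g\cdot1\rangle.
\]
This is zero by Lemma~\ref{div} and \eqref{traces}.
\end{proof}

\section{The obstruction}

We now prove that no other symmetric invariant lifts. Let $F=F_f$ be homogeneous of degree $d$.

\begin{lm}\label{action}
For $m\ge1$, the element $x[m]\varpi(F[-1])$ has degree at most $d-2$. Let $\omega(x[m])$ be its image in $\cS^{d-2}(\wg^-)$. Then
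\begin{align}
\omega(x[1])&=\tfrac1{12}\big\langle F,\ \chi_1(\ad(X)^3x)\,e^{\chi_0(X)}\big\rangle,\label{om1}\\
\omega(x[2])&=\tfrac23\big(\str(X^2x)F\big)[-1].\label{om2}
\end{align}
\end{lm}
\begin{proof}
Put $Z=X[-1]$ and $s=\ad Z$. We have
\[
x[m]e^Z\cdot1=e^Z\sum_{j>m}\frac{(-s)^j}{j!}x[m]\cdot1.
\]
By the formula for the derivative of the exponential map, this is the derivative of $e^Z\cdot 1$ in the direction
\[
Z'=\frac{s}{1-e^{-s}}\sum_{j>m}\frac{(-s)^j}{j!}\,x[m].
\]
Hence $x[m]\varpi(F[-1])=\varpi\langle F,Z'e^Z\rangle$, where the product is now taken in $\cS(\wg^-)$. The term of $Z'$ with $s^j$ contributes in degree $d-j+1$.

For $m\ge3$, only $j\ge4$ occurs. For $m=1$ and $m=2$, respectively,
\[
Z'=(\tfrac12s^2+\tfrac1{12}s^3+\cdots)x[1],\qquad Z'=(-\tfrac16s^3+\cdots)x[2].
\]
In both cases, the first term lies in $\g[-1]$, and Lemma~\ref{div} applies to it. By \eqref{traces}, it gives zero for $m=1$ and \eqref{om2} for $m=2$. The second term for $m=1$ gives \eqref{om1}.
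\end{proof}

From now on, $u_l$, $\xi_l$, $\theta_l$, and $\Xi$ refer to the variables of $t$-degree one. Let $\Xi_l$ be obtained from $\Xi$ by replacing $\xi_l$ with $\xi_l[-2]$.

\begin{lm}\label{restr}
For $h\in\h$, we have
\[
\omega(h[2])|=\tfrac43\sum_lh_l\theta_l\,\Xi,\qquad
\omega(h[1])|\equiv-\tfrac23\sum_lh_l\theta_l\,\Xi_l,
\]
where the congruence is modulo the ideal generated by $\h[-2]$.
\end{lm}
\begin{proof}
The first formula follows from \eqref{om2}, since $\str(X^2h)=2\sum_lh_lP_{ll}$. For the second one, write
\[
\ad(X)^3h=[X^3,h]+3(XhX^2-X^2hX).
\]
The $(l,l)$ entry of the upper right block of this matrix is
\begin{equation}\label{entry}
-8h_lB_{ll}P_{ll}+\sum_{j\ne l}\big((6h_j-2h_l)A_{lj}Q_{jl}-(6h_j+2h_l)B_{lj}P_{lj}\big).
\end{equation}

Let $j\ne l$. By \eqref{local}, each of $Q_{jl}F$ and $P_{lj}F$ is $\Xi$ times a function vanishing on $\gc^*$. So the restrictions of their first derivatives are divisible by $\Xi$. On the other hand, $A_{lj}Q_{jl}F$ and $B_{lj}P_{lj}F$ have weight $2\sum_{i\ne l}\varepsilon_i$. Their restrictions must therefore vanish.

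Only the first term of \eqref{entry} remains. In \eqref{om1}, it is multiplied by $\frac1{12}\cdot\frac12\xi_l[-2]$. The operator $\frac12B_{ll}\,\xi_l[-2]$ is the derivation that replaces $\xi_l$ with $\xi_l[-2]$. Applying it to $(P_{ll}F)|=\theta_l\Xi$ gives the result.
\end{proof}

\begin{thm}\label{obstr}
If $F_f[-1]$ is the symbol of a Segal--Sugawara vector, then $f$ satisfies \eqref{crit}.
\end{thm}
\begin{proof}
Passing to a homogeneous component, we may assume that the vector has $t$-degree $d$ and charge one. Write it as
\[
\varpi(F[-1]+G_1+G_2+\cdots),\qquad G_i\in\cS^{d-i}(\wg^-).
\]
By Lemma~\ref{action}, $G_1$ is a $\g[t]$-invariant. By Theorem~\ref{classical}, $G_1=\tau F'[-1]$ with $F'\in\cS^{d-1}(\g)^\g$. We have $x[m]\tau=\tau x[m]+mx[m-1]$ on $V$. So Lemma~\ref{action}, applied to $F'$, shows that $x[m]\varpi(G_1)$ has degree at most $d-3$. Hence
\begin{equation}\label{cob}
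\omega(x[m])+x[m]G_2=0\qquad\text{in }\cS(\wg^-).
\end{equation}

The $t$-degree of $G_2$ exceeds its degree by two. Modulo the $\h[t]$-stable ideal generated by $\h[-2]$ and $\h[-3]$, we can therefore write
\[
G_2|\equiv\sum_lc_l\,\Xi_l'+\sum_{i<j}c_{ij}\,\Xi_{ij}.
\]
Here $\Xi_l'$ is obtained from $\Xi$ by replacing $\xi_l$ with $\xi_l[-3]$, and $\Xi_{ij}$ by replacing $\xi_i,\xi_j$ with $\xi_i[-2],\xi_j[-2]$. The coefficients are polynomials in $u$. Put $c_{ji}=c_{ij}$.

Recall that $[h,\xi_l]=2h_l\xi_l$. By Lemma~\ref{restr}, equation \eqref{cob} for $h[2]$ reads
\[
\sum_lh_l(2c_l+\tfrac43\theta_l)=0.
\]
This holds for all traceless $h$. Thus $c_l=c-\frac23\theta_l$, with $c$ independent of $l$.

Next take $h=E_{ii}-E_{jj}$ and the coefficient of $\Xi_i$ in \eqref{cob} for $h[1]$. This gives
\[
2c_i-2c_{ij}-\tfrac23\theta_i=0,
\]
that is, $c_{ij}=c-\theta_i$. Since $c_{ij}=c_{ji}$, we conclude that $\theta_i=\theta_j$. By Lemma~\ref{radial}, this is \eqref{crit}.
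\end{proof}

Theorems~\ref{lift} and \ref{obstr}, together with Lemma~\ref{count}, prove the Main Theorem. For its last assertion, note that there is a cubic translation invariant symmetric polynomial whenever $n\ge3$, while \eqref{crit} has no non-zero solution of odd degree.

\begin{ex}
For $n=3$, the space $\cS(\g)^\g/\CC$ has the Hilbert series $q^6/((1-q^2)(1-q^3))$. Only the invariants of degrees $6$ and $8$ lift.
\end{ex}

\section{Applications and open questions}\label{s-app}

\subsection{Charge one}
Let $\z_k$ be the component of $\z(\wg)$ of charge $k$. By Theorem~\ref{classical}, $\z_0=\CC$.

\begin{prop}\label{one}
The vectors $\tau^rS_j$ with $r\ge0$ form a basis of $\z_1$. The character of $\z_1$ is
\[
\frac{q^{n(n+1)/2}}{(1-q)(1-q^2)}\quad\text{for even }n,\qquad
\frac{q^{n(n+1)/2}(1-q^{n+1})}{(1-q)(1-q^2)}\quad\text{for odd }n.
\]
\end{prop}
\begin{proof}
By Theorem~\ref{classical}, the symbol of a vector in $\z_1$ of a fixed $t$-degree has the form $\tau^rF_f[-1]$. The derivation $L=t^2\partial_t$ preserves $\g[t]$. Hence it acts on $V$, preserving $\z_1$ and the filtration.

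The operators $L$ and $\tau$ generate a copy of $\mathfrak{sl}_2$. In $\gr V$, the element $F_f[-1]$ is killed by $L$ and has positive $t$-degree. Therefore $L^r\tau^rF_f[-1]$ is a non-zero multiple of $F_f[-1]$. By Theorem~\ref{obstr}, $f$ is proportional to some $f_j$. Induction on the degree shows that the vectors $\tau^rS_j$ span $\z_1$. They are linearly independent, because their symbols are.
\end{proof}

\subsection{Casimir elements}
The homomorphism $\ev\colon\U(\wg^-)\to\U(\g)$, $x[-r]\mapsto x$, sends $\z(\wg)$ to the centre of $\U(\g)$. For a simple Lie algebra, \eqref{FF} implies that the image is the whole centre.

\begin{cl}
For $\g=\mathfrak{spe}_n$, the image $\ev(\z(\wg))$ has a basis consisting of $1$ and the elements $\ev(S_j)$. It has infinite codimension in the centre of $\U(\g)$. If $n$ is odd, its dimension is $(n+3)/2$.
\end{cl}
\begin{proof}
Restriction to $\gc^*$ shows that $\cS(\g)^\g$ has no elements of charge $k\ge2$. The same then holds for the centre of $\U(\g)$, so $\ev(\z_k)=0$ for $k\ge2$. The element $\ev(\tau^rS_j)$ is a multiple of $\ev(S_j)$, and the latter has the symbol $H_j$. Now apply Proposition~\ref{one}.
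\end{proof}

\subsection{Further directions}
All components $\z_k$ are non-zero. Indeed, by Step~4 of the proof of Theorem~\ref{classical}, some product of $k$ derivatives of $S_0$ has a non-zero symbol. Theorem~\ref{classical} also bounds the character of $\z_k$ from above. However, a polynomial in the classical generators may lift even if these generators do not, and our results leave the following question open.

\begin{qn}
For which $n$ is $\z(\wg)$ generated by the vectors $\tau^rS_j$?
\end{qn}

\end{document}
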